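\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\per}{[t^{\pm1}]}
\DeclareMathOperator{\IC}{IndCoh}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Arth}{Arth}
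\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{Gauge Symmetry Breaking and Eisenstein Series\\ in Geometric Langlands Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott and Yoo showed that the category of ind-coherent sheaves on the stack of flat $G$-bundles on a curve lives over a moduli space of vacua $\h^*/W$, and that its restriction to the origin is the spectral category of geometric Langlands. They conjectured that its restriction to any other vacuum is the 2-periodic spectral category of a Levi subgroup. We prove this for every reductive group and every curve. We deduce it from a stronger, $\mathbb Z$-graded statement in families: the spectral Eisenstein series functor induces an equivalence after an explicit \'etale base change on the space of vacua. As consequences we obtain a functional equation for Eisenstein series, factorization equivalences for the groups $\mathrm{GL}_n$, and symmetry breaking for arbitrary affine Hamiltonian reductions.
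\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Goals}
In gauge theory, moving away from the origin in the moduli space of vacua breaks the gauge group to a subgroup. The purpose of this paper is to prove that this happens for the categories of boundary conditions on the spectral side of the geometric Langlands correspondence. We will identify the category attached to each vacuum, give the functor that implements the identification, and show that these identifications hold in algebraic families.

We work over $\CC$. Throughout, $C$ is a smooth connected projective curve of genus $\gamma$ with a point $x$, and $G$ is a connected reductive group with maximal torus $H$ and Weyl group $W$. We identify $\g$ with $\g^*$ by a nondegenerate invariant symmetric form. Categories are cocomplete dg categories, and functors between categories of sheaves are derived.

\subsection{Geometric Langlands and the Space of Vacua}\label{setup}
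Let $\Flat_G$ be the derived stack of flat $G$-bundles on $C$, and put
\[\B_G=\IC(\Flat_G),\qquad A_G=\OO(\g)^G,\qquad \cc_G=\h/W.\]
We view $A_G$ as a dg algebra with zero differential, linear functions on $\g$ having degree 2. It is the endomorphism algebra of the unit in the spectral Hecke category at $x$, and so it acts on $\B_G$. For an $A$-linear category $\B$ we abbreviate $\B\otimes_{A\text{-mod}}A'\text{-mod}$ to $\B\otimes_AA'$.

Let $t$ be a variable of degree 2 and write $\B\per=\B\otimes_\CC\CC\per$. The ungraded ring $\OO(\cc_G)$ acts on $\B_G\per$, a homogeneous polynomial $f$ of polynomial degree $k$ acting as $ft^{-k}$. For $v\in\cc_G$, the \emph{restriction} $\B_G\per_v$ is the full subcategory of objects set-theoretically supported at $v$. These are the objects that vanish when any element of the maximal ideal of $v$ is inverted. At the origin the same definition makes sense without $t$, and gives $(\B_G)_0\subset\B_G$.

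The main theorem of Elliott and Yoo \cite[\S3.4]{EY} expresses these categories through the singular support of Arinkin and Gaitsgory \cite{AG}:
\begin{equation}\label{EYthm}
(\B_G)_0\simeq\IC_{\mathcal N_G}(\Flat_G),\qquad
\B_G\per_v\simeq\IC_{\Arth^v_G\per}(\Flat_G)\per.
\end{equation}
Here $\Arth_G^v$ consists of flat bundles with a flat section of the adjoint bundle lying over $v$, and $\mathcal N_G=\Arth^0_G$. The first category is the spectral side of the geometric Langlands equivalence, which has since been proved \cite{GLC}. The \emph{gauge symmetry breaking conjecture} of \cite[\S4.1]{EY} says that the second category is $\IC_{\mathcal N_L}(\Flat_L)\per$, where $L$ is the centralizer of a lift of $v$ to $\h$. Elliott and Yoo verified it for $C=\mathbb P^1$. As far as we know, it has remained open in positive genus.

\subsection{Constructions and Results}
Let $P=LN$ be a parabolic subgroup with $H\subset L$. The diagram
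\[\Flat_L\xleftarrow{\ \mathsf q\ }\Flat_P\xrightarrow{\ \mathsf p\ }\Flat_G\]
defines the spectral Eisenstein series $\Eis_P=\mathsf p_*\mathsf q^*\colon\B_L\to\B_G$. Define $\Delta\in A_L$ by
\[\Delta(\xi)=\det(\mathrm{ad}\,\xi\mid\n).\]
The category $\B_L[\Delta^{-1}]=\B_L\otimes_{A_L}A_L[\Delta^{-1}]$ is the full subcategory of $\B_L$ on which $\Delta$ is invertible.

\begin{theorem}\label{main}
Let $C$ and $G$ be arbitrary.
\begin{enumerate}
\item There is an $A_L[\Delta^{-1}]$-linear equivalence
\[\B_L[\Delta^{-1}]\xrightarrow{\ \sim\ }\B_G\otimes_{A_G}A_L[\Delta^{-1}]\]
whose composite with restriction of scalars to $\B_G$ is $\Eis_P$.
\item If $v\in\h$ has centralizer $L$, there is a $\CC\per$-linear equivalence
\[\Psi_{G,v}\colon\IC_{\mathcal N_L}(\Flat_L)\per\xrightarrow{\ \sim\ }\IC_{\Arth_G^v\per}(\Flat_G)\per.\]
It is the composite of a translation by $v$ with $\Eis_P$.
\end{enumerate}
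\end{theorem}

Part (2) is the conjecture. Part (1) goes further. It needs no periodicity parameter, and it describes $\B_G$ on an \'etale neighborhood of each vacuum, whereas the conjecture concerns only the formal neighborhood.

The idea of the proof is as follows. Koszul duality identifies $\B_G$ with a category of matrix factorizations on $M\times\g$, where $M$ is a smooth variety of framed connections with a simple pole at $x$. Base change to $A_L[\Delta^{-1}]$ replaces the stack $\g/G$ by an open part of $\lv/L$. It remains to replace $G$-connections by $L$-connections. After the base change, every critical point of the potential is fixed by a central cocharacter of $L$. We show that in this situation the attracting locus of the cocharacter induces an equivalence with matrix factorizations on the fixed locus. The attracting locus consists of $P$-connections, which is why Eisenstein series appear.

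\begin{remark}
Several of these ideas have precedents. Koszul duality in this form is due to Isik and Shipman \cite{Is,Sh}, and its compatibility with Hall products for quivers and surfaces is discussed in \cite{Pa,To}. The last step is a form of Kn\"orrer periodicity \cite{Kn}, whose global versions include those of \cite{ADS,Hi}. It needs an argument because normal quadratic directions cannot always be discarded globally \cite{Te}.

The closest results we know come from Donaldson--Thomas theory. Kontsevich and Soibelman found factorization isomorphisms in critical cohomology \cite{KS}. P\u adurariu proved that attracting loci induce isomorphisms on the localized $K$-theory of matrix factorizations \cite[\S2]{Pa}. P\u adurariu and Toda applied Kn\"orrer periodicity locally over symmetric products in their study of $\CC^3$ \cite{PT}. Bu, P\u adurariu and Toda recently showed that parabolic induction is fully faithful on certain window subcategories of $\mathrm{Coh}(\Flat_L)$ \cite{BPT}. Their subcategories are defined by weights of automorphism groups, while ours are defined by support over $\cc_L$. Finally, Theorem \ref{main}(2) resembles the Jordan decomposition of Bonnaf\'e and Rouquier for finite reductive groups \cite{BR}.
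\end{remark}

\subsection{Summary of the Paper}
In Section \ref{general} we prove a symmetry breaking theorem for the derived zero locus of an equivariant map $M\to\g$, under a hypothesis on critical points. In Section \ref{flat} we put $\Flat_G$ in this form, check the hypothesis, and prove Theorem \ref{main}. Section \ref{conseq} contains the consequences. The proof of the periodicity theorem is in Appendix \ref{app}.

\section{Boundary Conditions and Matrix Factorizations}\label{general}
The curve plays no role in this section. We first recall what we need about matrix factorizations, then translate the action of $A_G$ and the Eisenstein series into that language, and finally localize over the space of vacua.

\subsection{Matrix Factorizations and Attracting Loci}
Let $Y$ be a smooth quasi-projective variety, possibly disconnected, with an action of $K\times\Gm$, where $K$ is a linear algebraic group. The second factor gives the cohomological grading, and we assume that $-1\in\Gm$ acts trivially. Let $w$ be a $K$-invariant function of degree 2. A \emph{factorization} is an equivariant quasi-coherent sheaf with a $K$-invariant operator $D$ of degree 1 such that $D^2=w$. We write $\MF_K(Y)$ for the coderived category of factorizations, leaving $w$ implicit. We use the following standard facts \cite{BFK,EP,Hi,Pr}.

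\begin{enumerate}
\item[(F1)] The locally free factorizations of finite rank are compact generators. Finite exact sequences totalize to zero. Pullback has a continuous right adjoint $f_*$, computed termwise for affine $f$, which satisfies the projection formula and Tor-independent base change. For a closed embedding $i$ of smooth varieties with normal bundle $\mathsf N$ of rank $c$, the right adjoint of $i_*$ is $i^!=i^*(-)\otimes\det\mathsf N[-c]$.
\item[(F2)] Vanishing of an object can be tested after forgetting the equivariance and reducing the grading modulo 2, and then \'etale locally. Every object vanishes where $dw\ne0$. Restriction to an invariant open neighborhood of the critical locus is an equivalence.
\item[(F3)] Let $b_1,\dots,b_n$ be a regular sequence and let $a_1,\dots,a_n$ be functions. The Koszul factorization of $\sum a_jb_j$ is
\[\mathcal K(a,b)=\Big(\OO\otimes\Lambda(e_1,\dots,e_n),\ \sum_j b_j\,\partial/\partial e_j+a_je_j\Big).\]
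For a locally free factorization $F$, the augmentation $F\otimes\mathcal K(a,b)\to F\otimes\OO/(b)$ is an isomorphism in the coderived category.
\end{enumerate}

\begin{lemma}\label{basechange}
Let $A$ be an evenly graded algebra with a graded map to $\OO(Y)^K$. Let $A'$ be either a graded \'etale $A$-algebra or $A\per$, and let $\pi\colon Y'\to Y$ be the base change to $A'$. Then $\MF_K(Y)\otimes_AA'\simeq\MF_K(Y')$, and restriction of scalars corresponds to $\pi_*$.
\end{lemma}
\begin{proof}
Pullback gives an $A'$-linear functor from left to right. It is fully faithful on the compact generators $F\otimes_AA'$, because $\pi_*\pi^*=-\otimes_AA'$. It remains to see that objects of the form $\pi^*\pi_*F'$ generate. In the \'etale case $F'$ is a summand of $\pi^*\pi_*F'$, since the diagonal of $\pi$ is open and closed. In the other case $F'$ is the cone of $t\otimes1-1\otimes t$ on $\pi^*\pi_*F'$.
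\end{proof}

Now let $\lambda\colon\Gm\to K$ be central, and suppose that $Y$ has a $\lambda$-invariant affine morphism to a scheme of finite type. Let $Y^0$ be the fixed locus, and let $Y^\pm$ be the locus where $\lim_{z\to0}\lambda(z)^{\pm1}y$ exists. These are smooth closed subvarieties, and $Y^+$ meets $Y^-$ transversally in $Y^0$. The limit maps $q_\pm\colon Y^\pm\to Y^0$ are Zariski locally trivial bundles of affine spaces \cite{BB}. Write $i_\pm\colon Y^\pm\to Y$ for the inclusions. Invariance gives $w\circ i_\pm=w\circ q_\pm$, so we have functors
\[\kappa_\pm=i_{\pm*}q_\pm^*\colon\MF_K(Y^0)\to\MF_K(Y).\]

\begin{prop}\label{knorrer}
Suppose that every critical point of $w$ lies in $Y^0$. Then $\kappa_+$ and $\kappa_-$ are equivalences. If $\mathsf N$ is the normal bundle of $Y^0$ in $Y^+$, there is a natural isomorphism
\[\kappa_+(F)\simeq\kappa_-(F\otimes\det\mathsf N[-\operatorname{rk}\mathsf N]).\]
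\end{prop}

We prove this in Appendix \ref{app}. Note that the hypothesis is set-theoretic, with no condition on the Hessian of $w$.

\subsection{Koszul Duality and Eisenstein Series}\label{koszul}
\begin{definition}
A \emph{presentation} is a smooth quasi-projective $G$-variety $M$ admitting a good quotient, together with an equivariant map $\mu\colon M\to\g$. It presents the stack $\Z_G=(M\times_\g0)/G$, where the fiber is derived. Its \emph{potential} is the function $w(m,\xi)=\langle\mu(m),\xi\rangle$ on $M\times\g$. Functions on $M$ have degree 0.
\end{definition}

In the rest of this section $\B_G$ denotes $\IC(\Z_G)$. The structure sheaf of $M\times_\g0$ is $\OO_M\otimes\Lambda\g^*$, with generators $\eta_j$ of degree $-1$ and $d\eta_j=\mu_j$. Let $y_j$ be the dual basis of $\g$, regarded as linear functions of $\xi$. The Koszul duality theorem states that
\[\Phi(F)=\Big(F\otimes\OO(\g),\ d_F+\sum_j\eta_jy_j\Big)\]
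defines an equivalence $\Phi\colon\B_G\to\MF_G(M\times\g)$. See \cite{Is,Sh,Hi}, and \cite[\S2.3]{To} for this formulation with a derived zero locus and affine $M$. Both sides glue over an affine cover of the good quotient.

Under $\Phi$, the algebra $A_G$ acts by multiplication by invariant functions of $\xi$. Indeed, the Hecke action of \cite{AG,EY} comes from the action of the groupoid $BG\times_{\g/G}BG$ on $\Z_G=(M/G)\times_{\g/G}BG$. Before dividing by $G$, this is the action of the derived group $0\times_\g0=\Spec\Lambda\g^*$ by translation of the $\eta_j$. The convolution of a $\Lambda\g^*$-module $F'$ with $F$ is therefore $F'\otimes_\CC F$, with $\eta_j$ acting as $\eta_j\otimes1+1\otimes\eta_j$. Applying $\Phi$ gives $\Phi(F')\otimes_{\OO(\g)}\Phi(F)$, and $\Phi$ takes the unit to $\OO(\g)$.

Choose a cocharacter $\lambda$ of $H$ with centralizer $L$, such that $\n$ is the sum of its positive weight spaces in $\g$. Put $d=\dim\n$. Let $q\colon M^+\to M^0$ be the limit map for $\lambda$. By equivariance, $\mu(M^0)\subset\lv$ and $\mu(M^+)\subset\p$, and the $\lv$-component of $\mu|_{M^+}$ is $\mu\circ q$. So $(M^0,\mu)$ is a presentation for $L$, and we have a diagram
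\begin{equation}\label{diagram}
\Z_L=(M^0\times_\lv0)/L\xleftarrow{\ \mathsf q\ }\Z_P=(M^+\times_\p0)/P\xrightarrow{\ \mathsf p\ }\Z_G.
\end{equation}
Define $\Eis_P=\mathsf p_*\mathsf q^*$. There is also a correspondence of smooth stacks, compatible with the potentials:
\begin{equation}\label{hall}
(M^0\times\lv)/L\xleftarrow{\ \rho\ }(M^+\times\p)/P\xrightarrow{\ \sigma\ }(M\times\g)/G.
\end{equation}

\begin{prop}\label{eis}
There is a natural isomorphism $\Phi\Eis_P(F)\simeq\sigma_*\rho^*\big(\Phi(F)\otimes\det\n^*[d]\big)$.
\end{prop}
\begin{proof}
Both sides are continuous, so we may assume that $F$ is coherent. Represent it by a bounded dg module whose terms are locally free over $\OO_{M^0}$.

Each of $\mathsf p_*$ and $\sigma_*$ is pushforward along a $P$-equivariant closed embedding, followed by derived induction from $P$ to $G$. Derived induction is computed by the Chevalley--Eilenberg complex $C^\bullet(\n,-\otimes\OO(G))^L$. This is a finite complex of exact functors which commutes with tensoring by the $G$-module $\OO(\g)$, so it commutes with $\Phi$. It therefore suffices to compare the two $P$-equivariant factorizations before induction.

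On the left we have the following factorization on $M^+\times\g$, pushed forward to $M\times\g$:
\[F'=\big(q^*F\otimes_{\Lambda\lv^*}\Lambda\p^*\big)\otimes\OO(\g).\]
Contraction with the top exterior power of $\n$ is a $P$-equivariant map of $\Lambda\lv^*$-modules $\Lambda\p^*\to\Lambda\lv^*\otimes\det\n^*[d]$. Together with the restriction $\OO(\g)\to\OO(\p)$, it gives a $P$-equivariant map
\[F'\to\rho^*\Phi(F)\otimes\det\n^*[d].\]
To check that this map is closed and is an isomorphism, we may forget equivariance and split $\p=\lv\oplus\n$. Then $F'$ is the tensor product of the pullback of $\Phi(F)$ with
\[\Big(\OO\otimes\Lambda\n^*,\ \sum_j\mu_j\,\partial/\partial\eta_j+y_j\eta_j\Big),\]
where $y_j$ runs over a basis of $\n$. Under $\Lambda\n^*\simeq\Lambda\n\otimes\det\n^*[d]$, this factor is $\mathcal K(\mu_\n,y)\otimes\det\n^*[d]$, and our map is its augmentation. The functions $y_j$ cut out $\n^\perp=\p$, so (F3) applies.
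\end{proof}

\subsection{Restriction to a Levi Subgroup}
Let $\delta\in A_L$ be a nonzero homogeneous multiple of $\Delta$, and put $A^\circ=A_L[\delta^{-1}]$. Let $\cc_L^\circ\subset\cc_L$ and $\lv^\circ\subset\lv$ be the loci where $\delta\neq0$, and put $\p^\circ=\lv^\circ+\n$. The following lemma is classical.

\begin{lemma}\label{slice}
The map $\cc_L^\circ\to\cc_G$ is \'etale, and the adjoint action gives isomorphisms
\[G\times^L\lv^\circ\simeq\g\times_{\cc_G}\cc_L^\circ,\qquad P\times^L\lv^\circ\simeq\p^\circ.\]
The centralizer in $G$ of any $\xi\in\lv^\circ$ lies in $L$.
\end{lemma}
\begin{proof}
The centralizer of the semisimple part $\xi_s$ is connected, and its Lie algebra lies in $\lv$ because $\Delta(\xi_s)\ne0$. This gives the last assertion. It also shows that a point of $\h\cap\lv^\circ$ has the same stabilizer in $W$ as in the Weyl group of $L$, which gives the first.

The maps $G\times^L\lv^\circ\to\g$ and $P\times^L\lv^\circ\to\p^\circ$ are \'etale, since $\mathrm{ad}\,\xi$ is invertible on $\g/\lv$. So it suffices to show that the two maps in the statement are bijective.

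A point of $\g\times_{\cc_G}\cc_L^\circ$ is $G$-conjugate to a pair $(\xi,[u])$ with $\xi_s=u\in\h\cap\lv^\circ$. Then $\xi$ commutes with $u$, so lies in $\lv^\circ$. Next, suppose that $\xi$ and $\xi'=\mathrm{Ad}_g\xi$ lie in $\lv^\circ$ and have the same image in $\cc_L$. After conjugating by $L$ we have $\xi_s=\xi'_s$, so $g\in L$. Thus the first map is bijective.

For the second, the $N$-orbit of $\xi\in\lv^\circ$ is open in $\xi+\n$, and it is closed because $N$ is unipotent. The stabilizer is finite and unipotent, hence trivial.
\end{proof}

\begin{theorem}\label{abstract}
Suppose that
\begin{equation}\tag{$*$}
\text{every critical point $(m,\xi)$ of $w$ on $M\times\g$ with $\xi\in\lv^\circ$ has $m\in M^0$.}
\end{equation}
\begin{enumerate}
\item There is an $A^\circ$-linear equivalence $\B_L[\delta^{-1}]\simeq\B_G\otimes_{A_G}A^\circ$ whose composite with restriction of scalars to $\B_G$ is $\Eis_P$.
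\item For $u\in\cc_L^\circ$ with image $v\in\cc_G$, the functor $\Eis_P$ induces an equivalence $\B_L\per_u\simeq\B_G\per_v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{basechange} and \ref{slice} give
\[\B_L[\delta^{-1}]\simeq\MF_L(M^0\times\lv^\circ),\qquad
\B_G\otimes_{A_G}A^\circ\simeq\MF_G\big(G\times^L(M\times\lv^\circ)\big)=\MF_L(M\times\lv^\circ).\]
Restriction of scalars to $\B_G$ is pushforward along the \'etale map $e\colon(M\times\lv^\circ)/L\to(M\times\g)/G$.

Put $Y=M\times\lv^\circ$. The cocharacter $\lambda$ is central in $L$, so $Y^0=M^0\times\lv^\circ$ and $Y^+=M^+\times\lv^\circ$. Since $e$ is \'etale, critical points of $w|_Y$ are critical points on $M\times\g$, and they lie in $Y^0$ by $(*)$. By Proposition \ref{knorrer}, the $A^\circ$-linear functor $\kappa_+(-\otimes\det\n^*[d])$ is an equivalence.

The preimage of $Y^0/L$ under $\rho$ is $(M^+\times\p^\circ)/P$, which is $Y^+/L$ by Lemma \ref{slice}. On this open substack, $\rho=q_+$ and $\sigma=e\circ i_+$. Base change and Proposition \ref{eis} now give
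\begin{equation}\label{formula}
\Phi\Eis_P(F)\simeq e_*\kappa_+\big(\Phi(F)|_{Y^0}\otimes\det\n^*[d]\big)\qquad\text{for }F\in\B_L[\delta^{-1}].
\end{equation}
This proves (1).

Now adjoin $t$ and take the objects supported at $u$. Since $\delta$ is invertible on all such objects, (1) gives
\[\B_L\per_u\simeq\B_G\per\otimes_{\OO(\cc_G)\text{-mod}}\OO(\cc_L^\circ)\text{-mod}_u.\]
The \'etale map $\cc_L^\circ\to\cc_G$ identifies the formal neighborhoods of $u$ and $v$. So restriction of scalars is an equivalence $\OO(\cc_L^\circ)\text{-mod}_u\to\OO(\cc_G)\text{-mod}_v$, and it is linear over $\OO(\cc_G)$-mod. This proves (2).
\end{proof}

It remains to move a central vacuum back to the origin.

\begin{lemma}\label{translate}
Let $v$ lie in the center of $\lv$, and suppose that $\langle\mu,v\rangle$ is locally constant on $M^0$. Then $\B_L\per$ has a $\CC\per$-linear autoequivalence $\tau_v$ carrying $(\B_L)_0\per$ onto $\B_L\per_v$.
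\end{lemma}
\begin{proof}
Components of $M^0$ on which $\langle\mu,v\rangle\ne0$ do not meet $\mu^{-1}(0)$, so we may discard them. By Lemma \ref{basechange}, $\B_L\per=\MF_L(M^0\times\lv\times\Gm)$, where $t$ is the coordinate on the last factor. The automorphism
\[(m,\xi,t)\mapsto(m,\xi+tv,t)\]
preserves the $L$-action, the grading, the potential and $t$. Let $\tau_v$ be pushforward along it. Supports are measured by the image of $\xi/t$ in $\cc_L$, and translation by $v$ carries the fiber of $\lv\to\cc_L$ over 0 onto the fiber over $v$.
\end{proof}

\section{Vacua and Flat Bundles}\label{flat}
We now apply Section \ref{general} to flat bundles. The presentation we use is the one by connections with a simple pole from \cite[\S10.6]{AG}. We need to know that it can be chosen with a good quotient, and to identify its fixed and attracting loci.

\subsection{Geometry of Framed Connections}
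For a connected linear algebraic group $K$, let $R_K$ be the derived stack of $K$-bundles $E$ on $C$ with a framing at $x$ and a connection having at most a simple pole at $x$. The group $K$ acts by changing the framing, and $\Res\colon R_K\to\mathfrak k$ is equivariant. By the residue sequence $0\to\Omega_C\to\Omega_C(x)\to\CC_x\to0$, the derived zero fiber $X_K$ of $\Res$ is the stack of framed flat bundles. Thus $X_K/K=\Flat_K$. The tangent complex of $R_K$ is
\begin{equation}\label{tangent}
R\Gamma\big(C,\ \mathfrak k_E(-x)\xrightarrow{\nabla}\mathfrak k_E\otimes\Omega_C(x)\big)[1].
\end{equation}
At a point of $X_K$, its $H^{-1}$ is the space of flat sections of $\mathfrak k_E$ vanishing at $x$, which is zero. Its $H^1$ is Serre dual to the same space for $\mathfrak k_E^*$, so is also zero. Hence $R_K$ is smooth, and in particular classical, near $X_K$.

\begin{prop}\label{presentation}
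There is a $G$-stable open neighborhood $M$ of $X_G$ in $R_G$ such that $(M,\Res)$ is a presentation. The loci $M^0$ and $M^+$ are open neighborhoods of $X_L$ and $X_P$ in the classical truncations of $R_L$ and $R_P$. The diagram \eqref{diagram} is $\Flat_L\leftarrow\Flat_P\to\Flat_G$.
\end{prop}
\begin{proof}
Until the last paragraph we work with classical truncations. Choose an embedding $G\subset\mathrm{GL}_n$. The open substack $R^{ss}\subset R_{\mathrm{GL}_n}$ of semistable logarithmic connections of degree zero is a quasi-projective scheme with a good quotient by $\mathrm{GL}_n$. This is \cite[Theorem 4.10]{Si} for the sheaf of logarithmic differential operators; see also \cite{Ni}. It contains $X_{\mathrm{GL}_n}$, because a subbundle preserved by a connection without poles has degree zero.

Let $M'$ be the preimage of $R^{ss}$ in $R_G$. Over $R^{ss}$, it parametrizes the horizontal sections of the associated $\mathrm{GL}_n/G$-bundle on $C$ with a prescribed value at $x$. The variety $\mathrm{GL}_n/G$ is affine and $C$ is projective, so $M'\to R^{ss}$ is affine and of finite type. Therefore $M'$ is quasi-projective and has a good quotient by $G$.

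The locus where \eqref{tangent} has nonzero $H^1$ is closed, $G$-stable and disjoint from $X_G$. Its image in the good quotient is therefore closed and disjoint from the image of $X_G$. We obtain $M$ by removing the preimage of this closed set.

Next put $\Theta=\Aff^1/\Gm$. We use the standard identifications
\[\mathrm{Map}(\Theta,BG)=\coprod_{[\nu]}BP_\nu,\qquad\mathrm{Map}(B\Gm,BG)=\coprod_{[\nu]}BL_\nu\]
of \cite[\S1.4]{HL} and \cite{Zi}. Here $[\nu]$ runs over conjugacy classes of cocharacters, with associated parabolic $P_\nu$ and Levi $L_\nu$. Restriction to the points 1 and 0 of $\Theta$ corresponds to $P_\nu\to G$ and $P_\nu\to L_\nu$.

An $S$-point of the attracting locus of $R_G$ is a $\Gm$-equivariant map $S\times\Aff^1\to R_G$. This is a $G$-bundle on $C\times S\times\Theta$, identified along $x$ with the bundle defined by $\lambda$, together with a logarithmic connection along $C$. Since $C$ is connected, such a bundle is the same as a framed $P$-bundle on $C\times S$.

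To treat the connection, let $C'=\Spec_C(\OO_C\oplus\Omega_C(x))$ be the square-zero extension, with its two retractions to $C$ given by $f\mapsto(f,0)$ and $f\mapsto(f,df)$. A logarithmic connection is an isomorphism between the two pullbacks to $C'$ which is the identity on $C$. Applying the identification above over $C'\times S$ shows that the connection is the same as a logarithmic connection on the $P$-bundle. So the attracting locus of $R_G$ is $R_P$. The same argument with $B\Gm$ shows that the fixed locus is $R_L$.

It follows that $M^0$ is the preimage of $M$ in $R_L$. As $M$ is open and $\lambda$-stable, $M^+$ is the preimage of $M^0$ in $R_P$. These open sets contain $X_L$ and $X_P$.

Finally, the derived stacks $R_L$ and $R_P$ are classical near $X_L$ and $X_P$. Hence $M^0\times_\lv0=X_L$ and $M^+\times_\p0=X_P$ as derived schemes, compatibly with the maps in \eqref{diagram}.
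\end{proof}

\subsection{Gauge Symmetry Breaking}
\begin{lemma}\label{critical}
The presentation $(M,\Res)$ satisfies $(*)$ with $\delta=\Delta$. For $v$ in the center of $\lv$, the function $\langle\Res,v\rangle$ is locally constant on $M^0$.
\end{lemma}
\begin{proof}
A point $(m,\xi)$ is critical exactly when $\Res(m)=0$ and $\xi$ annihilates the image of $d\Res_m$. The residue sequence gives an exact sequence
\[T_mM\xrightarrow{d\Res}\g\to\mathbb H^2\big(C,\ \g_E(-x)\to\g_E\otimes\Omega_C\big)\to0.\]
The Serre dual of the second map is evaluation at $x$ on flat sections of $\g_E$. So $\xi$ is the value of a flat section, and the monodromy group of $m$ centralizes $\xi$.

If $\xi\in\lv^\circ$, the monodromy group lies in $L$ by Lemma \ref{slice}, and so commutes with every $\lambda(z)$. Then $\lambda(z)$ extends to a horizontal automorphism of $E$, which is algebraic by GAGA. This automorphism identifies the framed connections $m$ and $\lambda(z)m$. Thus $m\in M^0$.

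For the second claim, the $L$-invariant functional $\langle-,v\rangle$ on $\lv$ is a linear combination of differentials of characters $\chi$ of $L$. The residue theorem gives $d\chi(\Res)=-\deg E_\chi$, where $E_\chi$ is the associated line bundle. This degree is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{presentation} and Section \ref{koszul}, the categories, algebra actions and Eisenstein series attached to $(M,\Res)$ are those of the introduction. Part (1) is then Theorem \ref{abstract}(1), which applies by Lemma \ref{critical}.

If $v$ has centralizer $L$, then $v$ is central in $\lv$ and $\Delta(v)\ne0$. Lemma \ref{translate} and Theorem \ref{abstract}(2) give $\CC\per$-linear equivalences
\[(\B_L)_0\per\xrightarrow{\ \tau_v\ }\B_L\per_v\xrightarrow{\ \Eis_P\ }\B_G\per_v.\]
By \eqref{EYthm}, the two ends are the categories in part (2).
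\end{proof}

\begin{remark}
Elliott and Yoo did not expect the equivalence to be $\CC\per$-linear. The symmetry that the translation $\xi\mapsto\xi+tv$ fails to respect is the rescaling of $t$. Their proof for $\mathbb P^1$ corresponds to the case where $M$ is a point, in which Proposition \ref{knorrer} is not needed. In general $M^0$ has codimension $4\gamma d$ in $M$.
\end{remark}

\begin{remark}
In \cite{AG,EY} the Eisenstein series is defined with $\mathsf q^!$ in place of $\mathsf q^*$. The map $\mathsf q$ is quasi-smooth with relative tangent complex $R\Gamma_{\mathrm{dR}}(C,\n_E)[1]$, whose determinant is pulled back from $\Bun_L$. So the two functors differ by a shifted line bundle on the source, and Theorem \ref{main} holds for both.
\end{remark}

\section{Consequences}\label{conseq}
Let $L^\vee$ be the Langlands dual of $L$. The geometric Langlands theorem \cite{GLC} identifies $\IC_{\mathcal N_L}(\Flat_L)$ with the category $\mathrm D(\Bun_{L^\vee})$ of D-modules, once a square root of $\Omega_C$ is chosen. Combining it with Theorem \ref{main} gives an automorphic description of every vacuum. This is our only use of \cite{GLC}.

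\begin{corollary}
If $v\in\h$ has centralizer $L$, then $\B_G\per_v\simeq\mathrm D(\Bun_{L^\vee})\per$.
\end{corollary}

\subsection{The Functional Equation}
The equivalence $\Psi_{G,v}$ depends on $P$, and we can say exactly how. For a representation $V$ of $L$, put
\[\Delta_V(\xi)=\det(\xi\mid V),\qquad
\varepsilon_V=\det R\Gamma(C,V_E)\otimes\det R\Gamma(C,V_E\otimes\Omega_C)^{-1}.\]
We regard $\varepsilon_V$ as an ungraded line bundle on $\Bun_L$. Its pullback to $\Flat_L$ is the determinant of de Rham cohomology. The following is a spectral analogue of the functional equation of Braverman and Gaitsgory \cite{BG}.

\begin{theorem}\label{functional}
Let $P_1$ and $P_2$ be parabolic subgroups with the same Levi subgroup $L$, and put $\m=\n_1/(\n_1\cap\n_2)$. For $F\in\B_L[\Delta_\m^{-1}]$ there is a natural isomorphism
\[\Eis_{P_1}(F)\simeq\Eis_{P_2}(F\otimes\varepsilon_\m^{-1}).\]
\end{theorem}
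\begin{proof}
First suppose that $P_1=P$ and $P_2$ are opposite, so that $\m=\n$. The normal bundle $\mathsf N$ of $M^0$ in $M^+$ is given by \eqref{tangent} with $\n$ in place of $\mathfrak k$. Hence
\[\operatorname{rk}\mathsf N=2\gamma d,\qquad\det\mathsf N\simeq\varepsilon_\n^{-1}\otimes(\det\n)^{2}.\]
Write $F'=\Phi(F)|_{Y^0}$. Proposition \ref{knorrer} gives
\[\kappa_+(F'\otimes\det\n^*[d])\simeq\kappa_-(F'\otimes\varepsilon_\n^{-1}\otimes\det\n[d])[-2\gamma d].\]
Since $\n_2^*\simeq\n$, formula \eqref{formula} for $\lambda$ and for $\lambda^{-1}$ proves the claim up to the shift $[-2\gamma d]$. Multiplication by the invertible element $\Delta^\gamma$, of degree $2\gamma d$, removes this shift.

For the general case we use transitivity. If $Q\supset P$ is parabolic with Levi subgroup $S\supset L$, then $\Flat_P=\Flat_Q\times_{\Flat_S}\Flat_{P\cap S}$. Base change gives
\begin{equation}\label{transitive}
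\Eis_P\simeq\Eis_Q\circ\Eis_{P\cap S}.
\end{equation}
Parabolics with Levi $L$ correspond to chambers of the root arrangement in $X_*(Z(L))\otimes\mathbb R$. Join the chambers of $P_1$ and $P_2$ by a generic segment. It crosses one wall at a time, and the roots that change from positive to negative are exactly the roots of $\m$.

At each crossing, the two adjacent parabolics lie in a common parabolic $Q$, and they meet its Levi $S$ in opposite parabolics. Let $\m'\subset\m$ be the nilradical of the first of these. The first case, applied to $S$, together with \eqref{transitive}, relates the two adjacent Eisenstein series by the twist $\varepsilon_{\m'}^{-1}$. The summands $\m'$ for the various crossings add up to $\m$. Both $\Delta_V$ and $\varepsilon_V$ are multiplicative in $V$, so the result follows.
\end{proof}

Elliott and Yoo also predicted that symmetry breaking commutes with Eisenstein series \cite[\S4.1]{EY}. This holds up to an explicit line bundle. Let $v\in\h$ have centralizer $L$, and let $Q=SU$ be any parabolic, with Levi $S\supset H$ and unipotent radical $U$. Put $J=S\cap L$. Define $\Psi_{G,v}$ using $P=LN$, and define $\Psi_{S,v}$ using a parabolic $P'\subset S$ with Levi $J$. Then $P_1=P'U$ and $P_2=(Q\cap L)N$ both have Levi $J$. Let $\m$ be attached to them as above.

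\begin{corollary}
For $F\in\IC_{\mathcal N_J}(\Flat_J)\per$ there is a natural isomorphism
\[\Eis_Q\Psi_{S,v}(F)\simeq\Psi_{G,v}\Eis_{Q\cap L}(F\otimes\varepsilon_\m^{-1}).\]
\end{corollary}
\begin{proof}
The right side is defined because Eisenstein series preserve nilpotent singular support \cite[Proposition 13.2.6]{AG}. As $v$ is central in $\lv$, translation by $tv$ acts on all three terms of the correspondence \eqref{hall} for $Q\cap L\subset L$. So $\tau_v$ commutes with $\Eis_{Q\cap L}$. It also commutes with tensoring by $\varepsilon_\m$.

By \eqref{transitive}, the two sides are therefore $\Eis_{P_1}(\tau_vF)$ and $\Eis_{P_2}(\tau_vF\otimes\varepsilon_\m^{-1})$. We have $P_1\cap L=Q\cap L=P_2\cap L$, so no root of $\m$ is a root of $L$. Hence $\Delta_\m(v)\ne0$, and Theorem \ref{functional} applies to $\tau_vF$.
\end{proof}

\subsection{Factorization}
The category $\mathcal C_n=\B_{\mathrm{GL}_n}\per$ is linear over the space $\mathrm{Sym}^n\Aff^1$ of effective divisors of degree $n$. Let $\mathcal U\subset\mathrm{Sym}^m\Aff^1\times\mathrm{Sym}^n\Aff^1$ be the locus of pairs of disjoint divisors, which maps to $\mathrm{Sym}^{m+n}\Aff^1$ by addition.

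\begin{corollary}
There is an $\OO(\mathcal U)\per$-linear equivalence
\[(\mathcal C_m\otimes_{\CC\per}\mathcal C_n)|_{\mathcal U}\simeq\mathcal C_{m+n}|_{\mathcal U}.\]
\end{corollary}
\begin{proof}
Take $L=\mathrm{GL}_m\times\mathrm{GL}_n$ in Theorem \ref{main}(1) and adjoin $t$. Here $\Delta$ is the resultant, so $\cc_L^\circ=\mathcal U$. The K\"unneth formula for ind-coherent sheaves \cite{DG} gives $\B_L=\B_{\mathrm{GL}_m}\otimes\B_{\mathrm{GL}_n}$.
\end{proof}

\begin{remark}
The symmetry breaking conjecture alone gives such an equivalence only at each point of $\mathcal U$ separately. We have not constructed the higher coherences required of a factorization category, and we do not claim the conjecture on Hochschild cochains in \cite[\S4.2]{EY}.
\end{remark}

\subsection{Hamiltonian Reductions}
The same argument applies to other gauge theories, for example to stacks of modules over preprojective algebras.

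\begin{corollary}
Let $M$ be a smooth affine symplectic variety with a Hamiltonian $G$-action and equivariant moment map $\mu$. Let $v\in\h$ have centralizer $L$, and let $M^v$ be the zero locus of the vector field $v$. Then
\[\IC\big((M\times_\g0)/G\big)\per_v\simeq\IC\big((M^v\times_\lv0)/L\big)_0\per.\]
\end{corollary}
\begin{proof}
Let $T\subset H$ be the smallest subtorus whose Lie algebra contains $v$. No nontrivial character of $T$ has differential vanishing on $v$. Thus $L=Z_G(T)$ and $M^v=M^T$.

Embed $M$ equivariantly in a representation $V$ of $G$, and let $V'$ be the sum of the nontrivial $T$-weight spaces in $V\oplus\g$. Choose a cocharacter $\lambda$ of $T$ pairing nontrivially with every weight of $V'$. Then $\lambda$ has centralizer $L$, and $M^0=M^v$. Put $\delta=\Delta_{V'}$. It is divisible by $\Delta$, and $\delta(v)\ne0$.

At a critical point $(m,\xi)$ of $w$, the moment map equation gives $\xi\cdot m=0$. If $\xi\in\lv^\circ$, then $\xi$ is invertible on $V'$, so $m\in M^v$. Thus $(*)$ holds. The same equation shows that $\langle\mu,v\rangle$ is locally constant on $M^v$. Now apply Theorem \ref{abstract}(2) and Lemma \ref{translate}.
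\end{proof}

\appendix
\section{Kn\"orrer Periodicity for Attracting Loci}\label{app}
Here we prove Proposition \ref{knorrer}. Write $\kappa$, $i$, $q$ for $\kappa_+$, $i_+$, $q_+$. The right adjoint of $\kappa$ is the continuous functor $\kappa^R=q_*i^!$. We will show that $\kappa^R$ is conservative and that the unit $F\to\kappa^R\kappa F$ is an isomorphism. These functors commute with forgetting equivariance and reducing the grading modulo 2. By (F2), we may do so in Steps 1--4, and we may assume that $Y$ is affine. The word \emph{weight} will refer to $\lambda$, with the convention that functions of negative weight vanish on $Y^+$.

\medskip\noindent\emph{Step 1: The right adjoint is conservative.}
Locally on $Y^0$ we have $Y^+=Y^0\times\Aff^n$. The Koszul resolution of the diagonal of $\Aff^n$ gives a finite resolution of any factorization $E$ on $Y^+$ by sums of copies of $q^*q_*E$. So $q_*$ is conservative.

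Now let $E$ be a factorization on $Y$ with $i^!E=0$. Locally, $Y^+$ is cut out by a regular sequence $b_1,\dots,b_n$. Let $E_j$ be the tensor product of $E$ with the Koszul complex on $b_1,\dots,b_j$. Then $E_n=0$. If $E_j=0$, then $b_j$ is invertible on $E_{j-1}$, so $E_{j-1}=E_{j-1}[b_j^{-1}]$. This vanishes by (F2), as $w$ has no critical points where $b_j\ne0$. By descending induction, $E=0$.

\medskip\noindent\emph{Step 2: Local coordinates.}
The cone of the unit is a factorization on $Y^0$. By (F2), it suffices to show that it vanishes \'etale locally near each critical point $y$ of $w|_{Y^0}$. The loci $Y^0$ and $Y^\pm$, the unit map and the hypothesis on critical points are all compatible with \'etale base change on $\Spec\OO(Y)^{\lambda}$. In particular we may invert any invariant function that is nonzero at $y$. Since $y$ is fixed, this lets us shrink $Y$ into any invariant open neighborhood of $y$.

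Choose homogeneous functions
\[z_1,\dots,z_k,\qquad a'_1,\dots,a'_{n_+},\qquad b_1,\dots,b_{n_-}\]
of zero, positive and negative weights respectively, whose differentials form a basis of $T_y^*Y$. After shrinking, they define an \'etale map to affine space, $b$ generates the ideal of $Y^+$, and $(a',b)$ generates the ideal of $Y^0$.

The map $z\colon Y^0\to\Aff^k$ is \'etale, so we may replace $Y$ by $Y\times_{\Aff^k}Y^0$ and $y$ by $(y,y)$. Let $r$ be the second projection. The new fixed locus is $Y^0\times_{\Aff^k}Y^0$, in which the diagonal is open and closed. Invert an invariant function $f$ that is nonzero at $y$ and vanishes on the complement of the diagonal, and also invert the pullback under $r$ of the restriction of $f$ to the diagonal. Now $r\colon Y\to Y^0$ is a smooth invariant retraction. By invariance, $r|_{Y^+}=q$.

The map $(q,a')\colon Y^+\to Y^0\times\Aff^{n_+}$ is \'etale, and it is a closed embedding by the graded Nakayama lemma. Its image contains $Y^0\times0$, so it is an isomorphism.

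The invariant function $w-r^*(w|_{Y^0})$ vanishes on $Y^+$. Therefore
\begin{equation}\label{normal}
w=r^*(w|_{Y^0})+\sum_{j=1}^{n_-}a_jb_j
\end{equation}
for some homogeneous functions $a_j$ of weights $|\mathrm{wt}\,b_j|>0$.

\medskip\noindent\emph{Step 3: The functions $a_j$ are coordinates.}
Along the fiber $q^{-1}(y)\simeq\Aff^{n_+}$, equation \eqref{normal} gives $dw=\sum a_j\,db_j$. Every critical point is fixed, so the only common zero of the $a_j$ on this fiber is the origin. Hence $n_-\ge n_+$. The same argument for $\lambda^{-1}$ gives the reverse inequality, so $n_+=n_-=n$.

The $a_j$ thus restrict to a homogeneous regular sequence on the fiber. The Hilbert series of the quotient gives
\[\dim_\CC\OO(q^{-1}(y))/(a_1,\dots,a_n)=\prod_j|\mathrm{wt}\,b_j|\Big/\prod_j\mathrm{wt}\,a'_j.\]
This ratio depends only on the representation $T_yY$, and it is a positive integer. The argument for $\lambda^{-1}$ shows that its reciprocal is also a positive integer. So the ratio is 1, and the $a_j$ generate the maximal ideal of the origin in the fiber. Their differentials therefore span the positive weight part of $T_y^*Y$. After shrinking as in Step 2, we may take $a'=a$.

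\medskip\noindent\emph{Step 4: The unit is an isomorphism.}
Put $\mathcal K=\mathcal K(a,b)$. By \eqref{normal} and (F3), we have $\kappa(F)=r^*F\otimes\OO_{Y^+}\simeq r^*F\otimes\mathcal K$ for locally free $F$, and hence for all $F$. So $\kappa^R\simeq r_*\mathcal Hom(\mathcal K,-)$. The projection formula gives
\[\kappa^R\kappa(F)\simeq F\otimes q_*\mathcal Hom(\mathcal K,\OO_{Y^+}).\]
The unit is induced by the map $\OO_{Y^0}\to q_*\mathcal Hom(\mathcal K,\OO_{Y^+})$ sending 1 to the augmentation. Since $b$ vanishes on $Y^+$, the target is the Koszul complex of the coordinates $a_1,\dots,a_n$ on $Y^0\times\Aff^n$. The augmentation is the element 1 of that complex. The map is therefore an $\OO_{Y^0}$-linear homotopy equivalence, and it remains one after tensoring with $F$.

Thus $\kappa_+$ is fully faithful with conservative right adjoint, and so is an equivalence. The same holds for $\kappa_-$.

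\medskip\noindent\emph{Step 5: Comparing $\kappa_+$ and $\kappa_-$.}
We return to the global equivariant setting. Let $j\colon Y^0\to Y^-$ be the inclusion. The subvarieties $Y^+$ and $Y^-$ meet transversally in $Y^0$, and the normal bundle of $Y^-$ in $Y$ restricts to $\mathsf N$ there. By (F1),
\[\kappa_-^{-1}\kappa_+(F)=q_{-*}i_-^!i_{+*}q_+^*F\simeq q_{-*}j_*\big(F\otimes\det\mathsf N[-\operatorname{rk}\mathsf N]\big)=F\otimes\det\mathsf N[-\operatorname{rk}\mathsf N].\]
This completes the proof. \qed

\end{document}
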